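\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}\,}
\def\M{{\cal M}}

\begin{document}

\title{Boundary of the Mott phase in disordered Bose-Hubbard models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bosonic Mott insulator is commonly held to survive bounded site disorder until the bound $\Delta$ reaches half of the pure gap $E_g$. We prove that this rule is not a general law, and we find the law that replaces it. In every periodic Bose-Hubbard model with on-site repulsion and unfrustrated hopping, at any coupling and in any dimension, all realizations remain gapped while $\Delta$ is below the inverse one-particle susceptibility of the pure insulator. This gives $\Delta_c\ge cE_g^2$ with an explicit $c$. For the uniform cubic model at unit filling the bound is $E_g^2/[4(2U-\mu-6t)]$, valid up to the tip of the lobe. The exponent 2 cannot be lowered: there are three-dimensional models with $E_g\to0$ and $\Delta_c=O(E_g^2)$. The half-gap rule already fails for nearest-neighbor hopping on the cubic lattice with a checkerboard potential. At large coordination number we determine the limit of $\Delta_c$ exactly and find that the rule fails for every nonzero checkerboard amplitude, and also for dimerized hopping without any periodic potential.
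\end{abstract}

\maketitle

\section{Introduction}

A random potential turns a Mott insulator (MI) of lattice bosons into a gapless Bose glass (BG)~\cite{GS,FWGF}. Suppose that the potential is bounded, $|\epsilon_j|\le\Delta$, and that the pure insulator has the particle-hole gap $E_g$. Fisher {\it et al.}~\cite{FWGF} observed that for $\Delta>E_g/2$ the system contains large, nearly uniform regions which are doped, so that the gap is lost. They conjectured that nothing happens earlier, that is,
\be\label{rule}
\Delta_c=E_g/2 .
\ee
Gurarie, Pollet, Prokof'ev, Svistunov and Troyer~\cite{GPPST} argued from the theorem of inclusions~\cite{PPST} that a gap in a disordered system can close only in rare regions which imitate a regular system in an external field. Identifying this field with a uniform shift of the chemical potential, they arrived at Eq.~(\ref{rule}). The MI--BG lines in the accepted phase diagrams are drawn from this rule~\cite{GPPST,Soyler,Pollet}, since the relevant regions are too rare to be simulated.

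Rare uniform regions, however, give only an upper bound on $\Delta_c$. For free fermions, such as those in the solvable example of Ref.~\cite{GPPST}, the matching lower bound holds because a one-particle level moves by at most $\Delta$. For interacting bosons the perturbation is extensive and this argument is unavailable. The standard theorems on the stability of gaps start from classical, frustration-free or quadratic Hamiltonians~\cite{Yarotsky,MZ,Hastings}, and the recent Lee-Yang bounds~\cite{RT,BGLW} concern a gap produced by an applied field. To our knowledge, published rigorous results on the bosonic Mott phase require weak hopping or a strong periodic potential~\cite{FFU,ALSSY}.

In this paper we determine what the pure gap does and does not imply. First, we prove a stability theorem with no small parameter in the pure system. It gives
\be\label{main}
\Delta_c\ \ge\ \frac{E_g^2}{4(2U+3K)} ,
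\ee
where $U$ is the repulsion and $K$ bounds the one-particle Hamiltonian at midgap. Second, we prove that Eq.~(\ref{rule}) is false for Bose-Hubbard models to which the argument of Ref.~\cite{GPPST} applies without change. The rare regions that close the gap need not be uniform. They can push one sublattice toward its particle threshold and the other toward its hole threshold, which promotes the creation of pairs. Third, we show that this mechanism can make $\Delta_c$ of order $E_g^2$, so that the power in Eq.~(\ref{main}) is optimal. For the uniform cubic model itself we obtain a lower bound at all couplings, but we neither prove nor refute the equality (\ref{rule}).

Our method has classical antecedents. Glimm and Jaffe~\cite{GJ} controlled the mass in $\phi^4$ theory by the inequality of Lebowitz~\cite{Lebowitz}, which is proved by duplicating the system~\cite{Ginibre}. We carry this strategy over to bosons in an arbitrary potential, using a basis like the one employed for spin-1 bosons by Katsura and Tasaki~\cite{KT}. The mean-field form of our stability criterion is due to Buonsante {\it et al.}~\cite{BPVB}. Disordered superlattices were studied numerically in one dimension in Ref.~\cite{Muth}, and the convergence of the energy of the uniform model to mean-field theory is proved in Ref.~\cite{FPP}.

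Section~\ref{sec:model} defines the models and expresses $\Delta_c$ exactly through periodic potentials. Section~\ref{sec:stab} proves the stability theorem, and Sec.~\ref{sec:fail} contains the counterexamples and the proof of optimality. We comment on experiments in Sec.~\ref{sec:exp} and conclude in Sec.~\ref{sec:concl}.

\section{Model and periodic inclusions}\label{sec:model}

On a finite set $\Lambda$ of sites we consider
\be\label{ham}
H(h)=\sum_{jk}h_{jk}a_j^\dagger a_k+\frac U2\sum_j n_j(n_j-1),
\ee
with $U>0$ and $h$ real and symmetric. The hopping is unfrustrated, $h_{jk}\le0$ for $j\ne k$, and $h_{jj}=v_j+\epsilon_j-\mu$. Let $E_N$ be the lowest energy with $N$ particles and $E=\min_NE_N$. We put
\be
K=\max_j\sum_k|h_{jk}|,\qquad \bar n=1+K/U .
\ee
In a ground state $\langle a_j^\dagger[H,a_j]\rangle\ge0$, which gives $U\langle n_j(n_j-1)\rangle\le K\max_k\langle n_k\rangle$. Applying this first at the site of largest density, and then at any site, we find
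\be\label{dens}
\langle n_j\rangle\le\bar n,\qquad \langle n_j^2\rangle\le\bar n^2 .
\ee
The variational principle then yields
\be\label{lip}
|E(h)-E(h')|\le\bar n\sum_{jk}|h_{jk}-h'_{jk}| ,
\ee
with the larger of the two values of $\bar n$.

The {\it pure} system has $\epsilon=0$, and its potential $v_j$ and finite-range hopping are periodic on $\mathbb Z^d$. We use tori and cubes compatible with the period. In the disordered system the $\epsilon_j/\Delta$ are independent and identically distributed, with any distribution whose support is $[-1,1]$. By Eq.~(\ref{lip}), cutting the system into cubes of side $\ell$ changes the energy per site by $O(1/\ell)$. The law of large numbers therefore gives an almost sure limit $e(\mu)=\lim E/|\Lambda|$, which is nonrandom and concave.

Fix a filling $\rho>0$. The {\it plateau} $I_\Delta$ is the interval, possibly a single point, on which $e(\mu)+\rho\mu$ is maximal. We define $\Delta_c$ as the supremum of those $\Delta$ for which $|I_\Delta|>0$. For the pure system with $N=\rho|\Lambda|$, let $E_p=E_{N+1}-E_N$ and $E_h=E_{N-1}-E_N$. The doping thresholds are $\mu_+=\mu+\liminf E_p$ and $\mu_-=\mu-\liminf E_h$, and $E_g=\mu_+-\mu_-$.

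We show in Sec.~\ref{sec:gap} that $E_N$ is convex in $N$. Hence a gap which is uniform in the volume produces a plateau, and in particular $E_g\le|I_0|$. Our lower bounds on $\Delta_c$ will give a full spectral gap for every realization, while our upper bounds exclude even a plateau. They thus hold whether the Mott phase is defined by its gap or by its incompressibility.

Let $I[p]$ be the plateau at filling $\rho$ of the pure system with an added periodic potential $p$, of any period, and let $\|p\|=\max_j|p_j|$. The reasoning of Refs.~\cite{PPST,GPPST} has the following precise form:

{\it An interval $I=[\mu-r,\mu+r]$ with $r>0$ lies in $I_\Delta$ if and only if it lies in $I[p]$ for every periodic $p$ with $\|p\|\le\Delta$.}

For sufficiency, let $p$ be the periodic repetition of the disorder in a cube of side $\ell$. Its energy per site, averaged over the disorder, differs from $e$ by $O(1/\ell)$, and we let $\ell\to\infty$.

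For necessity, consider
\be
\Theta=2E(\mu)-E(\mu+r)-E(\mu-r)\ge0 .
\ee
If $I\subset I_\Delta$, then $\Theta=o(|\Lambda|)$. The quantity $\Theta$ is additive over disconnected pieces, and detaching a cube changes it by at most $C\ell^{d-1}$. Suppose that some potential bounded by $\Delta$ gave $\Theta>2C\ell^{d-1}$ in an isolated cube. Nearby potentials would do so too, and hence so would a positive fraction of the cubes in a typical sample. Detaching only those cubes, we would find that $\Theta$ is extensive. Thus $\Theta\le2C\ell^{d-1}$ for every $\ell$ and every potential bounded by $\Delta$.

It follows that for the potential $(1-s)\epsilon+sp$, $0\le s\le1$, the energy per site is affine in $\mu'\in I$. Write it as $\varepsilon(s)-\rho(s)(\mu'-\mu)$. Joint concavity in $(\mu',s)$ gives
\be
r|\rho(s+\eta)-\rho(s-\eta)|\le2\varepsilon(s)-\varepsilon(s+\eta)-\varepsilon(s-\eta).
\ee
Sum over $s=\eta,2\eta,\dots,1-\eta$, with $1/\eta$ even. The right side telescopes to $O(\eta)$, since $\varepsilon$ is Lipschitz by Eq.~(\ref{lip}). The left side is at least $r|\rho(1)-\rho(0)|$. Hence $\rho(1)=\rho$, which completes the proof.

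Apply this statement to $p$ plus a constant of size up to $\Delta-\|p\|$. If $|I_\Delta|>0$ and $\|p\|\le\Delta$, then
\be\label{margin}
I[p]\supset[\mu-r,\mu+r],\quad \mu\in I_\Delta,\quad r=\Delta-\|p\| .
\ee
Every periodic $p$ therefore gives an upper bound,
\be\label{upper}
\Delta_c\le\|p\|+\tfrac12|I[p]| .
\ee
The half-gap rule presumes that $p=0$ is the best choice.

\section{Stability of the gap}\label{sec:stab}

In this section $\Lambda$ and $h$ are arbitrary. When the ground state $\Psi$ is nondegenerate, it has a definite particle number $N$, and we define the static susceptibility
\be\label{chi}
\chi_{jk}=\Big\langle a_j\frac1{H-E}a_k^\dagger+a_k^\dagger\frac1{H-E}a_j\Big\rangle
=\int_{-\infty}^\infty\! d\tau\,G_{jk}(\tau).
\ee
Here $G_{jk}(\tau)=\langle{\cal T}a_j(\tau)a_k^\dagger(0)\rangle$ is the imaginary-time Green function. The matrix $\chi$ is real and positive semidefinite, and $\|\chi\|$ denotes its largest eigenvalue. All calculations below involve finitely many sectors of fixed particle number, each of finite dimension.

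\subsection{Two copies}

Take two independent copies of the system, with operators $a_j$ and $b_j$, and introduce the bosons
\be
\alpha_j=(a_j+b_j)/\sqrt2,\qquad \beta_j=-i(a_j-b_j)/\sqrt2 .
\ee
Then $2a_jb_j=\alpha_j^2+\beta_j^2$. With $m_j=\alpha_j^\dagger\alpha_j+\beta_j^\dagger\beta_j$, the total Hamiltonian is
\begin{align}
{\cal H}={}&\sum_{jk}h_{jk}(\alpha_j^\dagger\alpha_k+\beta_j^\dagger\beta_k)+\frac U2\sum_jm_j(m_j-1)\nonumber\\
&-\frac U4\sum_j(\alpha_j^{\dagger2}+\beta_j^{\dagger2})(\alpha_j^2+\beta_j^2).\label{double}
\end{align}
In the occupation basis of $\alpha$ and $\beta$, all off-diagonal elements of ${\cal H}$ are nonpositive. So $e^{-\tau{\cal H}}$ has nonnegative elements, and the nondegenerate ground state $\Psi\otimes\Psi$ has nonnegative components, up to a common phase. Every time-ordered expectation of a product of $\alpha$, $\alpha^\dagger$, $\beta$, $\beta^\dagger$ is therefore nonnegative.

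Let $1,\dots,4$ denote points in space and imaginary time. We get $G_{12}=\langle{\cal T}\alpha_1\alpha_2^\dagger\rangle\ge0$, so that $\chi_{jk}\ge0$. Next, put
\be
C_{1234}=\langle{\cal T}a_1a_2^\dagger a_3^\dagger a_4\rangle-G_{12}G_{43}.
\ee
Expanding in $a$ and $b$, and using the conservation of particle number in each copy, we find
\begin{align}
2\langle{\cal T}\alpha_1\beta_2^\dagger\alpha_3^\dagger\beta_4\rangle&=G_{13}G_{42}+C_{1234},\nonumber\\
2\langle{\cal T}\alpha_1\beta_2^\dagger\beta_3^\dagger\alpha_4\rangle&=G_{13}G_{42}-C_{1234}.
\end{align}
Both are nonnegative, and thus
\be\label{key}
|C_{1234}|\le G_{13}G_{42}.
\ee
When 3 and 4 have the same time, we keep the creation operator on the left.

\subsection{The susceptibility controls the gap}\label{sec:gap}

A bound on $\chi$ could miss low-lying states which are neutral or carry little spectral weight. We now exclude both possibilities. Assume first that the hopping connects all sites.

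We use the overlap argument of Lieb and Mattis~\cite{LM}. Exchange of the copies acts as $(-1)^{N_\beta}$. In a sector with total particle number $2k$ and fixed exchange parity, ${\cal H}$ is irreducible, because two particles of the same kind can be brought to one site and converted to the other kind. By the Perron-Frobenius theorem the lowest state of the sector is unique and strictly positive. It is an eigenvector of the conserved operator $(N_a-N_b)^2$, and it shares its eigenvalue with any nonnegative eigenvector of that operator in the sector.

Let $\Pi=\alpha^{\dagger2}+\beta^{\dagger2}=2a^\dagger b^\dagger$ on one site. The vectors
\be
\Pi^k|0\rangle,\qquad \alpha^\dagger\beta^\dagger\Pi^{k-1}|0\rangle=\tfrac i2(a^{\dagger2}-b^{\dagger2})\Pi^{k-1}|0\rangle
\ee
are nonnegative. The first is even and has $N_a=N_b$, while the second is odd and has $|N_a-N_b|=2$. The lowest even and odd energies are therefore $2E_k$ and $E_{k+1}+E_{k-1}$. Comparison with the other symmetrized and antisymmetrized products of eigenstates gives
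\be\label{convex}
2E_k\le E_{k+1}+E_{k-1}\le E_k+E_k' ,
\ee
where $E_k'$ is the second level with $k$ particles. So $E_k$ is convex, neutral excitations cost at least $E_p+E_h$, and the gap of $H$ in the whole Fock space is $\min(E_p,E_h)$. (For $N=0$ it is simply $E_p$.)

To bound the spectral weights, place the points 1 and 2 in Eq.~(\ref{key}) at the times $2\tau$ and $0$, put both 3 and 4 at $(j,\tau)$, and sum over $j$. At time $\tau$ the particle number is $N+1$ if $\tau>0$ and $N-1$ if $\tau<0$, so the sum of $C_{1234}$ is $\pm G_{12}$. We obtain the elementwise matrix inequality
\be\label{square}
G(2\tau)\le G(\tau)^2 .
\ee
As $\tau\to\infty$, $e^{E_p\tau}G_{jk}(\tau)\to f_jf_k$, where $f_j=\langle\Psi_{N+1}|a_j^\dagger|\Psi\rangle$ is positive by the Perron-Frobenius theorem. Equation~(\ref{square}) forces $\sum_jf_j^2\ge1$, and Eq.~(\ref{chi}) then gives $\|\chi\|\ge1/E_p$. The limit $\tau\to-\infty$ gives $\|\chi\|\ge1/E_h$ in the same way. We conclude that
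\be\label{gapchi}
{\rm gap}(H)\ge1/\|\chi\| .
\ee
Equations~(\ref{convex}) and (\ref{gapchi}) extend to disconnected systems by continuity in $h$.

\subsection{Stability theorem}

Let $V$ be a real symmetric matrix such that $h+V$ is also unfrustrated, and let $|V|$ be the matrix with elements $|V_{jk}|$.

{\it If $H(h)$ has a nondegenerate ground state with susceptibility $\chi$, and}
\be\label{kappa}
\kappa=\big\|\chi^{1/2}|V|\chi^{1/2}\big\|<1,
\ee
{\it then $H(h+V)$ has a nondegenerate ground state with the same particle number, and}
\be\label{thm}
{\rm gap}\big(H(h+V)\big)\ge(1-\kappa)/\|\chi\| .
\ee

To prove this, follow the path $h+\theta V$ on the largest initial part of $0\le\theta\le1$ on which the ground state is nondegenerate. First-order perturbation theory gives
\be
\partial_\theta G_{12}=-\sum_{jk}V_{jk}\int_{-\infty}^\infty ds\,C_{1234},
\ee
with $3=(j,s)$ and $4=(k,s)$. We insert Eq.~(\ref{key}) and integrate over the time of point 1. The result is the elementwise inequality
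\be\label{riccati}
\partial_\theta\chi(\theta)\le\chi(\theta)\,|V|\,\chi(\theta).
\ee
The corresponding equality is solved by $X(\theta)=\sum_{l\ge0}(\theta\chi|V|)^l\chi$. This matrix has nonnegative elements and norm at most $\|\chi\|/(1-\kappa)$. The difference $Y=\chi(\theta)-X$ vanishes at $\theta=0$ and obeys $\partial_\theta Y\le Y|V|\chi(\theta)+X|V|Y$. Gronwall's inequality for the positive parts of its elements gives $Y\le0$.

Hence $0\le\chi(\theta)\le X$ elementwise, and $\|\chi(\theta)\|\le\|\chi\|/(1-\kappa)$. By Eq.~(\ref{gapchi}) the gap stays above $(1-\kappa)/\|\chi\|$. Since the energy levels are continuous in $\theta$, no degeneracy can appear before or at $\theta=1$, and the particle number cannot change. This proves the theorem.

For site disorder $\kappa\le\Delta\|\chi\|$, and every realization satisfies
\be\label{weyl}
{\rm gap}\ \ge\ \|\chi\|^{-1}-\Delta .
\ee
The free-fermion estimate thus holds for interacting bosons once $E_g/2$ is replaced by $\|\chi\|^{-1}$.

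It remains to relate $\chi$ to $E_g$. Replacing $(H-E)^{-1}$ by $H-E$ in Eq.~(\ref{chi}) produces the sum rule
\be\label{F}
F_{jk}=\langle[a_j,[H,a_k^\dagger]]\rangle=h_{jk}+2U\langle n_j\rangle\delta_{jk}.
\ee
Therefore $\chi\le F/\min(E_p,E_h)^2$ as quadratic forms, and $\|F\|\le2U+3K$ by Eq.~(\ref{dens}). Now take any pure system with $E_g>0$ and set $\mu=(\mu_++\mu_-)/2$. By Eq.~(\ref{convex}), its ground state on a large torus is nondegenerate and has filling $\rho$, and $\min(E_p,E_h)\ge E_g/2-o(1)$. Equation~(\ref{weyl}) then proves Eq.~(\ref{main}).

In a translation-invariant system the largest eigenvalue of $\chi$ belongs to the constant vector, since $\chi_{jk}\ge0$, and we need $F$ only on that vector. For the model of Ref.~\cite{GPPST}, with hopping $t$ on the cubic lattice at unit filling, this gives
\be\label{cubic}
\Delta_c\ \ge\ \frac{E_g^2}{4(2U-\mu-6t)}
\ee
at every $U/t$ for which the pure system is gapped.

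\section{Breakdown of the half-gap rule}\label{sec:fail}

Let A and B be the even and odd sublattices of $\mathbb Z^3$. We take $h_{jk}=-T_{jk}$ for $j\ne k$, where $T$ is translation invariant and joins each site to $z$ sites of the other sublattice with amplitude $W/z$. The periodic potential is $-v$ on A and $+v$ on B, so that the local chemical potentials are $(u,u')=(\mu+v,\mu-v)$. The filling is $\rho=1$.

An isolated site with $0<u<U$ holds one boson and has susceptibility
\be
g(u)=\frac2{U-u}+\frac1u .
\ee
This function is strictly convex and log-convex, and its minimum $(3+2\sqrt2)/U$ lies at $u=(\sqrt2-1)U$. For $(3+2\sqrt2)W<U$ the region
\be
\M=\{(u,u')\in(0,U)^2:\ W^2g(u)g(u')<1\}
\ee
is therefore nonempty and convex, with a smooth boundary. Its closure $\overline\M$ is a compact subset of $(0,U)^2$.

The pairs of local chemical potentials allowed by the disorder fill a square $Q$ with center $(\mu+v,\mu-v)$ and side $2\Delta$. Apply the stability theorem to the disordered isolated sites, with $V=-T$. Then $\kappa^2\le W^2\max_Qg(u)g(u')$, and we have a sufficient condition:

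{\it If $Q\subset\M$, every realization has unit filling and a gap which is uniform in the volume.}

Uniform shifts test only one diagonal of $Q$. The counterexamples come from the other two corners.

\subsection{Cubic lattice}

Consider nearest-neighbor hopping $t$, so that $W=6t$, and put $D=U/2-v$. We prove the following.

{\it For all sufficiently large $U/t$, and all $v$ with $40t\le v\le U/2-40t$,}
\be\label{counter}
D-9t\le\Delta_c\le D-\tfrac52t,\qquad E_g/2\ge D-2t .
\ee
{\it In particular $0<\Delta_c\le E_g/2-t/2$.}

Below, $o(1)$ refers to $t/U\to0$ and is uniform in $v$. Both $v$ and $D$ are at least $40t$, and one of them is at least $U/4$. At $\mu=U/2+(D-2t)$ we have $(u,u')=(U-2t,2D-2t)$, and
\be
tg(u)=1+o(1),\quad tg(u')=\frac t{v+t}+\frac t{2D-2t}.
\ee
Thus $W^2g(u)g(u')\le36/41+o(1)$. At $\mu=U/2-(D-2t)$ we have $(u,u')=(2v+2t,2t)$, and likewise $W^2g(u)g(u')\le18/39+o(1)$. Both points lie in $\M$, which proves the bound on $E_g$. For $\mu=U/2$ and $\Delta=D-9t$, the maximum over $Q$ is attained at the corner $(U-9t,9t)$ and equals $8/9+o(1)$. This proves the lower bound on $\Delta_c$.

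For the upper bound we use a result of Aizenman, Lieb, Seiringer, Solovej and Yngvason (Theorem 1 and Sec.~IV of Ref.~\cite{ALSSY}). It concerns hard-core bosons on the cubic lattice with hopping $1/2$ and checkerboard potential $\pm\lambda$. If $\lambda^2<c_3^{-2}-3$, where $c_3\approx0.505$ is the Brillouin-zone average of $[\sum_i(1-\cos k_i)]^{-1}$, then the ground-state energy per site at density $\varrho$ near $1/2$ obeys
\be\label{nocusp}
0\le e_{\rm hc}(\varrho)-e_{\rm hc}(\tfrac12)\le{\rm const}\,(\varrho-\tfrac12)^2 .
\ee
This applies to $\lambda=0.9$.

Let $D'=1.8\sqrt2\,t$, and let $p$ be the checkerboard potential which raises the amplitude from $v$ to $U/2-D'$. Then $\|p\|=D-D'$. At $\mu=U/2+\nu$ the resulting Hamiltonian, which does not depend on $v$, satisfies
\begin{align}
&H+\mu|\Lambda|=U\sum_jw_j+H_1,\nonumber\\
&H_1=-\sum_{jk}T_{jk}a_j^\dagger a_k+\sum_j(\pm D'-\nu)(n_j-1).
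\end{align}
On A the sign is $+$ and $w_j=(n_j-1)(n_j-2)/2$. On B it is $-$ and $w_j=n_j(n_j-1)/2$. On the subspace where all $w_j$ vanish, $H_1$ describes hard-core bosons with hopping $\sqrt2\,t$ and potential $\pm D'$. In units of $2\sqrt2\,t$ this is the case $\lambda=0.9$. Restoring the units, its lowest energy per site is, up to a constant,
\be
\tilde e(\nu)=\min_\varrho\,[e_{\rm hc}(\varrho)-\nu(\varrho-\tfrac12)].
\ee
By Eq.~(\ref{nocusp}), $\nu=0$ is the only maximum of $\tilde e$.

We claim that $e(\mu)+\mu\to\tilde e(\nu)$ as $U\to\infty$ at fixed $t$ and $\nu$. The inequality $e+\mu\le\tilde e$ is variational. Conversely, in the true ground state $\langle H_1\rangle=O(t)|\Lambda|$ by Eq.~(\ref{dens}). Comparison with the state $n_j\equiv1$ gives $\sum_j\langle w_j\rangle=O(t/U)|\Lambda|$.

Let $q_j$ project on $w_j\ne0$. Measure every $q_j$, and reset the site to $n_j=1$ when the outcome is 1. The resulting mixed state lies in the hard-core subspace. Its expectation of $H_1$ is obtained by replacing $a_j$ with $(1-q_j)a_j(1-q_j)$ and $n_j-1$ with $(1-q_j)(n_j-1)$. Since $(1+n_j)q_j\le4w_j$, the Schwarz inequality bounds the change of $\langle H_1\rangle$ by $O(t\sqrt{t/U})|\Lambda|$. Together with $w_j\ge0$, this proves the claim.

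If concave functions converge pointwise to a function with a unique maximum, all their maxima converge to that point. Hence $|I[p]|/t\to0$. Since $D'>2.54t$, Eq.~(\ref{upper}) completes the proof of Eq.~(\ref{counter}).

\subsection{Large coordination number}

Now fix $U$, $W$ and $v$, and let $z\to\infty$ by increasing the range of the hopping. Let $v_*$ be the maximum of $(u-u')/2$ on $\overline\M$. For $0\le v<v_*$ the line $(\mu+v,\mu-v)$ meets $\M$ in a chord $\mu_1<\mu<\mu_2$. Put $E_\infty=\mu_2-\mu_1$, and let $2\Delta_\infty$ be the side of the largest square $Q\subset\overline\M$ centered on this line. We show that
\be\label{limits}
\lim_{z\to\infty}E_g=E_\infty,\qquad \lim_{z\to\infty}\Delta_c=\Delta_\infty .
\ee
The sufficient condition above gives $E_g\ge E_\infty$ and $\Delta_c\ge\Delta_\infty$ for every $z$. For the converse we show that on a plateau the hopping can lower the energy only slightly.

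Suppose that a periodic system has a plateau containing $[\mu-r,\mu+r]$. Let $\gamma_{jk}=\langle a_k^\dagger a_j\rangle$ in a ground state at $\mu$. Take auxiliary bosons $b_j$ in their vacuum, and matrices $L_\pm=1\pm\eta T^2$ with small $\eta>0$. The amplified and attenuated fields
\begin{align}
a^{(+)}&=L_+a+(L_+^2-1)^{1/2}b^\dagger,\nonumber\\
a^{(-)}&=L_-a+(1-L_-^2)^{1/2}b
\end{align}
each obey the canonical commutation relations, and so define two mixed trial states. We use them at $\mu+r$ and $\mu-r$, respectively.

In a normal-ordered expectation, these substitutions replace $a$ by $L_\pm a$. In the first case there are also Wick contractions, equal to $L_+^2-1$. In the sum of the two values of $\langle H\rangle$ the terms linear in $\eta$ cancel, except for the contractions, which give $2\eta\,\tr T^2F$ with $F$ from Eq.~(\ref{F}). The higher terms are $O(\eta^2|\Lambda|)$, by Eq.~(\ref{dens}) and the finite range of $T$. The two particle numbers differ by at least $4\eta\,\tr T^2\gamma$. Thus
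\be
-\Theta\le2\eta\,\tr T^2F-4\eta r\,\tr T^2\gamma+O(\eta^2|\Lambda|).
\ee
Here $\Theta=o(|\Lambda|)$ and $\tr T^2=|\Lambda|W^2/z$. Taking $|\Lambda|\to\infty$ and then $\eta\to0$, we get
\be
\limsup\frac{\tr T^2\gamma}{|\Lambda|}\le\frac{(2U+3K)W^2}{2rz}.
\ee
The hopping energy is $-\tr T\gamma$, and $(\tr T\gamma)^2\le\tr\gamma\;\tr T^2\gamma$. With $e_0$ the energy per site at $W=0$, it follows that
\be\label{gain}
e_0-e\le W\sqrt{\frac{\bar n(2U+3K)}{2rz}} .
\ee

Compare this with the product state built from the normalized vectors
\be\label{trial}
|1\rangle+\phi\Big(\frac{\sqrt2}{U-u}|2\rangle+\frac1u|0\rangle\Big)
\ee
on A, and the same vectors with $u'$, $\phi'$ on B. Write $g=g(u)$ and $g'=g(u')$. To second order in $\phi$ and $\phi'$, its energy per site is
\be
e_0+\tfrac12\big(g\phi^2+g'\phi'^2-2Wgg'\phi\phi'\big).
\ee
If $W^2gg'>1$, it gains an amount independent of $z$, which contradicts Eq.~(\ref{gain}) for large $z$. So, for fixed $r$ and large $z$, {\it a given point of $(0,U)^2\setminus\overline\M$ cannot lie in a plateau at distance $r$ or more from both ends.}

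Applied just beyond the ends of the chord, this shows that $I_0$ shrinks to $[\mu_1,\mu_2]$. As $E_g\le|I_0|$, the first limit in Eq.~(\ref{limits}) follows.

For the second, suppose that $\Delta_c>\Delta>\Delta'>\Delta_\infty$ for infinitely many $z$. Choose $\mu_z\in I_\Delta\subset I_0$. Along a subsequence, $\mu_z\to\mu\in[\mu_1,\mu_2]$. The square of side $2\Delta'$ centered at $(\mu+v,\mu-v)$ meets $\overline\M$ but is not contained in it. It therefore contains a point of $(0,U)^2\setminus\overline\M$. At chemical potential $\mu_z$ this point is realized by a two-sublattice potential with $\|p\|\le\Delta'+o(1)$. By Eq.~(\ref{margin}) it lies in a plateau, at distance at least $(\Delta-\Delta')/2$ from both ends. This contradiction proves Eq.~(\ref{limits}).

The half-gap rule is now a question of plane geometry. One diagonal of $Q$ lies on the chord, so $\Delta_\infty\le E_\infty/2$. Equality requires that the ends $(u_1,u_1')$ and $(u_2,u_2')$ of the chord be corners of a square in $\overline\M$. At both ends $gg'=W^{-2}$. The other corners, $(u_2,u_1')$ and $(u_1,u_2')$, then both lie in $\overline\M$ exactly when
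\be\label{corners}
g(u_1)=g(u_2),\qquad g(u_1')=g(u_2').
\ee
Since $g(u+E_\infty)-g(u)$ is strictly increasing, Eq.~(\ref{corners}) forces $u_1=u_1'$, that is, $v=0$. Conversely, it holds for $v=0$.

{\it Hence, at every $W$ in the lobe and for every $0<v<v_*$, one has $\Delta_c<E_g/2$ once $z$ is large enough.} The uniform model is the borderline case in which all four corners reach the boundary together.

Finally, let $v\to v_*$. The corner $(\mu+v+\Delta,\mu-v-\Delta)$ shows that $\Delta_\infty\le v_*-v$. Because its boundary is smooth, $\overline\M$ contains a disk tangent to the line $u-u'=2v_*$. This gives $E_\infty\ge c\sqrt{v_*-v}$, while $E_\infty\to0$ by the strict convexity of $\ln g$. Choosing $z$ large enough for each $v$, we obtain three-dimensional models with fixed $U$ and bounded $K$ for which
\be\label{optimal}
E_g\to0,\qquad \Delta_c\le CE_g^2 .
\ee
No bound of the form $\Delta_c\ge cE_g^\sigma$ with $\sigma<2$ can therefore hold uniformly in the class covered by Eq.~(\ref{main}). The hopping range grows along this sequence; we make no claim about the exponent at fixed range.

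\subsection{An example without a periodic potential}

The rule can also fail when the disorder is the only on-site potential. Set $v=0$, and group the A sites periodically into pairs joined by an additional hopping $U/2$. At $\mu=0$ the lowest energies of an isolated pair with one, two and three bosons are
\be
-\tfrac12U,\qquad \tfrac12(1-\sqrt5)U,\qquad(\tfrac32-\sqrt3)U .
\ee
The last two are the lower eigenvalues of
\be
U\begin{pmatrix}0&-1\\-1&1\end{pmatrix},\qquad
U\begin{pmatrix}0&-\sqrt3/2\\-\sqrt3/2&3\end{pmatrix},
\ee
which represent $H$ on the symmetric states. By Eq.~(\ref{convex}) the pair holds two bosons when $u$ is in the interval
\be
J=\Big(1-\tfrac{\sqrt5}2,\ 1+\tfrac{\sqrt5}2-\sqrt3\Big)U .
\ee
Let $g_2(u)$ be the row sum of the susceptibility matrix of the pair, which is also its norm. By Eq.~(\ref{chi}) it is a sum of simple-pole terms, each positive on $J$. It is log-convex and diverges at both ends of $J$.

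The proof of Eq.~(\ref{limits}) now applies with $g_2$ in place of $g$ on A, and with the domain $J\times(0,U)$. Indeed, $T$ joins only A to B, so $\kappa^2\le W^2g_2(u)g(u')$ for the pure system. Equation~(\ref{gain}) is unchanged. On a pair, the trial vector (\ref{trial}) becomes $[1+\phi(H-E)^{-1}\sum_j(a_j+a_j^\dagger)]\Psi$, which has $\langle a_j\rangle=g_2\phi$ and costs $g_2\phi^2$ per site to leading order. These are the steps that give $E_g\ge E_\infty$ and $\limsup\Delta_c\le\Delta_\infty$, which are the two bounds we need.

The chord lies in $J\cap(0,U)\subset(0,0.39U)$, where $g$ is strictly decreasing. The second condition in Eq.~(\ref{corners}) is therefore violated, and $\Delta_\infty<E_\infty/2$. For every $W>0$ small enough that the chord exists, we conclude that $\Delta_c<E_g/2$ at large $z$.

\section{Implications for cold-atom experiments}\label{sec:exp}

The regions that close the gap at $\Delta_c$ are too rare to be found in a trapped gas or in a simulation~\cite{GPPST}. Equations~(\ref{upper}) and (\ref{weyl}) nevertheless bracket $\Delta_c$ by properties of systems without disorder. The upper bound requires the width of the Mott plateau in a superlattice. The lower bound requires the static one-particle susceptibility, which for a uniform lattice is the Green function integrated over space and imaginary time. In a superlattice, the gap at a single value of the modulation does not in general locate the transition.

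Optical speckle also randomizes the hopping. The stability theorem covers this: if each of the $z$ amplitudes at a site changes by at most $\delta t$ and keeps its sign, Eq.~(\ref{weyl}) holds with $\Delta$ replaced by $\Delta+z\,\delta t$. Since the bound holds for every realization, spatial correlations of the speckle do not affect it. Disorder in $U$ is not covered.

\section{Conclusions}\label{sec:concl}

The Mott plateau of a disordered Bose-Hubbard model is the common part of the plateaus for all periodic potentials within the disorder bound. In this sense the Griffiths picture of Ref.~\cite{GPPST} is correct. It does not imply $2\Delta_c=E_g$, which fails on the cubic lattice with a checkerboard potential and can overestimate $\Delta_c$ by an arbitrarily large factor at longer hopping range. What holds at all couplings is Eq.~(\ref{weyl}), and with it the bound $\Delta_c\ge cE_g^2$, whose exponent is optimal.

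For the uniform cubic model, Eq.~(\ref{cubic}) establishes a gapped region above the whole pure Mott phase. A proof of the equality (\ref{rule}) for that model would have to use the equivalence of its sites, which plays no role in the theorem of inclusions.

\end{document}
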